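\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{Hessian measures of all orders for non-commuting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $k$-Hessian operator is weakly continuous under local $L^1$ convergence, with a H\"older modulus, for $2\le k\le m$ and systems of $m$ vector fields satisfying an explicit commutator condition. The condition holds for every $k$ on the Heisenberg groups. On an arbitrary Carnot group it is also necessary for the existence of a weakly continuous $k$-Hessian measure, and the measure is unique.
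\end{abstract}

\section{Introduction}

For a real $m\times m$ matrix $r$, let $F_k(r)$ be the sum of its principal $k\times k$ minors, with $F_0=1$. On symmetric matrices this is the elementary symmetric function $S_k(\lambda)$ of the eigenvalues. Let $\Gamma_k$ be the closed convex cone of symmetric matrices on which $F_1,\dots,F_k\ge0$. Trudinger and Wang showed that $u\mapsto F_k(D^2u)$ is weakly continuous on functions with $D^2u\in\Gamma_k$, first under local uniform convergence \cite{TW1} and then under local $L^1$ convergence \cite{TW2}. Weak continuity means here that convergent sequences are mapped to weakly convergent sequences in $M_{loc}$, the space of locally finite measures.

Now let $X=(X_1,\dots,X_m)$ be smooth vector fields on a domain $\Omega\subset\R^n$. We write $X^2u=[X_iX_ju]$ and denote its symmetric part by $X_s^2u$. A function $u\in C^2(\Omega)$ is \emph{$k$-convex} if $X_s^2u\in\Gamma_k$. Guti\'errez and Montanari \cite{GM1,GM2} found that on the Heisenberg groups $F_2(X_s^2u)$ has to be corrected by a squared commutator; see also \cite{DGNT,GT}. Trudinger \cite{T} proved weak continuity of the corrected operator under local $L^1$ convergence for a class of H\"ormander systems, but only for $k=2$. Later Trudinger and Zhang \cite{TZ}, answering a conjecture of Garofalo and Tournier \cite{GT} on monotonicity, treated all $k$ on the Heisenberg groups $\mathbb H^N$, under local uniform convergence.

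In this paper we obtain $L^1$ continuity for all $k$, and we determine the Carnot groups on which it is possible. If $r=H+A$ with $H$ symmetric and $A$ skew, we set
\begin{equation}\label{defF}
\F_k(r)=\frac{d}{dt}\Big|_{t=1}\,t\,F_k(H+tA),\qquad \F_k[u]=\F_k(X^2u).
\end{equation}
Thus $\F_k=F_k$ on symmetric matrices, $\F_1[u]=\Delta_Xu:=X_iX_iu$, and
\[
\F_2[u]=F_2(X_s^2u)+\tfrac34\sum_{i<j}([X_i,X_j]u)^2 .
\]
Repeated indices are summed unless a range of summation is displayed. We use the following hypotheses.
\begin{itemize}
\item[(i)] $X_i^*=-X_i$ for $i=1,\dots,m$.
\item[(ii)] The Lie algebra generated by $X$ spans $\R^n$ at every point.
\item[(iii)$_2$] $\sum_{i=1}^m[X_i,[X_i,X_j]]=0$ for $j=1,\dots,m$.
\item[(iii)$_3$] $[X_i,X_j]=2J^\alpha_{ij}Z_\alpha$, where the vector fields $Z_\alpha$ commute with $X_1,\dots,X_m$, and the $J^\alpha$ are constant skew matrices which commute with one another.
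\item[(iii)$_k$] For $k\ge4$: condition (iii)$_3$ holds with a single matrix $J$.
\end{itemize}
Note that (iii)$_k$ implies (iii)$_l$ for $2\le l\le k$.

\begin{thm}\label{main}
Let $2\le k\le m$ and let $X$ satisfy {\rm(i), (ii), (iii)$_k$}. Then the mapping $u\mapsto\F_k[u]$, on $k$-convex functions, is nonnegative and weakly continuous from $L^1_{loc}(\Omega)$ to $M_{loc}(\Omega)$. Moreover, for $\Omega'\subset\subset\Omega$ there are constants $C,\theta>0$, depending only on $X,k,\Omega',\Omega$, such that
\begin{gather}
\int_{\Omega'}\F_k[u]\le C\|u\|_1^k,\label{bound}\\
\Big|\int_\Omega\zeta\,(\F_k[u]-\F_k[v])\Big|\le C\|\zeta\|_{C^2}\,\|u-v\|_1^\theta\,(\|u\|_1+\|v\|_1)^{k-\theta}\label{holder}
\end{gather}
for all $k$-convex $u,v$ and all $\zeta\in C_0^2(\Omega')$, where $\|\cdot\|_1$ is the norm of $L^1(\Omega)$. For $k\ge3$, hypothesis {\rm(i)} may be omitted.
\end{thm}

For $k=2$, weak continuity and \eqref{bound} are due to Trudinger \cite[Section 4]{T}. On $\mathbb H^N$ the step beyond \cite{TZ} concerns the range $3\le k\le N$, where $L^1$ limits of $k$-convex functions can be unbounded. We claim no novelty for the operator or its divergence structure on $\mathbb H^N$.

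One might expect Theorem \ref{main} to hold for every $k$ on all groups of step two, perhaps with a different correction. This is false. Let $G$ be a Carnot group with Lie algebra $\mathfrak g=V_1\oplus V_2\oplus\cdots$, and let $X$ be a basis of $V_1$, regarded as left-invariant vector fields. The skew part of $X^2u$ takes its values in
\[
\mathcal W=\{\,[\vartheta([X_i,X_j])]_{i,j}\ :\ \vartheta\in V_2^*\,\}.
\]

\begin{thm}\label{sharp}
Let $G$ be a Carnot group and $2\le k\le m$. Let $P$ be a continuous nonnegative function on $\Gamma_k+\mathcal W$ which equals $F_k$ on $\Gamma_k$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The mapping $u\mapsto P(X^2u)$, on smooth $k$-convex functions on $G$, is weakly continuous under local uniform convergence.
\item[\rm(b)] It is weakly continuous from $L^1_{loc}(\Omega)$ to $M_{loc}(\Omega)$, on $k$-convex functions in any domain $\Omega\subset G$.
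\item[\rm(c)] Condition {\rm(iii)$_k$} holds and $P=\F_k$.
\end{itemize}
\end{thm}

So a weakly continuous $3$-Hessian measure exists precisely when $G$ has step at most two and the matrices in $\mathcal W$ commute. For $k\ge4$ one exists precisely when $G$ is $\R^m$ or $\mathbb H^N\times\R^l$, $l\ge0$. For example, there is none for $k=2$ on the Engel group, and none for $k=3$ on a group of Heisenberg type whose centre has dimension greater than one. On $\mathbb H^1\times\mathbb H^1$ there is one for $k=3$ but none for $k=4$. Corollary \ref{axioms} shows that the form $P(X^2u)$ is forced by the natural invariances, so corrections of higher order do not help. We do not classify operators which change sign.

Theorem \ref{sharp} also corrects a point in \cite{T}. Theorem 1.1 there is stated with an arbitrary constant $\alpha$ in place of $\frac34$, while its proof treats $\alpha=\frac34$. On a non-abelian Carnot group no other value is admissible. Indeed, two admissible values would make all values admissible, including $\alpha=0$, which Theorem \ref{sharp} excludes.

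Section 2 contains the algebra and the divergence identity. Section 3 contains the main estimate. The proof in \cite{TW2} uses powers of the gradient as weights, and for non-commuting fields these produce commutator terms without a sign. We use instead a lower bound for the ellipticity of $\F_k$ in terms of the most negative eigenvalue of $X_s^2u$, together with a trace inequality. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5. Section 6 deals with non-smooth functions.

\section{Ellipticity and divergence structure}

For a set of indices $K$, let $(\lambda|K)$ denote $\lambda$ with those entries deleted. We recall from \cite{TW2} that $\lambda\in\Gamma_k$ implies $(\lambda|i)\in\Gamma_{k-1}$. Also $|\lambda|\le S_1(\lambda)$ on $\Gamma_2$. The function $\F_l$ is invariant under orthogonal conjugation. For $H=\operatorname{diag}\lambda$, expansion of the principal minors gives
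\begin{equation}\label{pf}
\F_l(H+A)=\sum_{|K|\le l,\ |K|\text{ even}}(|K|+1)\,(\Pf A_K)^2\,S_{l-|K|}(\lambda|K),
\end{equation}
where $\Pf A_K$ is the Pfaffian of the principal submatrix indexed by $K$. Let $\F_k^{ij}=\partial\F_k/\partial r_{ij}$. We denote by $a$ the symmetric part of this matrix, and also the associated bilinear form.

\begin{lem}\label{alg}
Let $k\ge2$, $H\in\Gamma_k$, $r=H+A$ and $f=\max\{0,-\lambda_{\min}(H)\}$. Then $\F_l(r)\ge F_l(H)\ge0$ for $l\le k$, and
\begin{gather}
0\le a\le m\,\F_{k-1}\,I,\qquad |\F_k^{ij}|\le C\big(\F_{k-1}+\sqrt{\F_k\F_{k-2}}\,\big),\label{upper}\\
2k\,(\tr H)\,a\ge f^kI.\label{lower}
\end{gather}
\end{lem}

\begin{proof}
Take $H=\operatorname{diag}\lambda$. Every term of \eqref{pf} is nonnegative, which gives the first assertion.

For a unit vector $e$, let $r_e$, $H_e$ be the compressions of $r$, $H$ to $e^\perp$. Differentiating in the direction $e\otimes e$ gives
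\[
a(e,e)=\F_{k-1}(r_e),\qquad F_{j-1}(H_e)=\sum_iS_{j-1}(\lambda|i)\,e_i^2 .
\]
Hence $H_e\in\Gamma_{k-1}$, and
\begin{equation}\label{adiag}
a(e,e)\ge\sum_iS_{k-1}(\lambda|i)\,e_i^2\ge0.
\end{equation}
Differentiating in the direction $I$ gives $\tr a=(m-k+1)\F_{k-1}$.

The derivative of $\F_k$ with respect to $A_{ij}$ is bounded by a constant times the sum of the terms
\[
|\Pf A_K|\,|\Pf A_{K'}|\,S_s(\lambda|K),\qquad K\supset\{i,j\},\quad K'=K\setminus\{i,j\},\quad s=k-|K|.
\]
For $\mu\in\Gamma_{s+1}$ the numbers $S_s(\mu|i)$ are nonnegative and add up to a multiple of $S_s(\mu)$. Using this twice, we get $S_s(\lambda|K)\le CS_s(\lambda|K')$. By \eqref{pf}, each term above is therefore at most $C\sqrt{\F_k\F_{k-2}}$. This proves \eqref{upper}.

For \eqref{lower} suppose that $\lambda_m=-f<0$. Since $S_j(\lambda)\ge0$, we have $S_j(\lambda|m)\ge fS_{j-1}(\lambda|m)$ for $1\le j\le k$. Thus $S_{k-1}(\lambda|m)\ge f^{k-1}\ge f^k/\tr H$.

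Now fix $i\ne m$ and put $s_j=S_j(\lambda|i,m)$. The same argument, applied to $(\lambda|i)$, gives $s_{k-1}\ge fs_{k-2}\ge f^{k-1}$. Newton's inequality $s_ks_{k-2}\le\frac{k-1}{k}s_{k-1}^2$ yields
\[
S_{k-1}(\lambda|i)\,S_{k-1}(\lambda|m)=s_{k-1}^2+s_{k-2}\big(S_k(\lambda)-s_k\big)\ge s_{k-1}^2/k .
\]
On the other hand,
\[
0<S_{k-1}(\lambda|m)=s_{k-1}+\lambda_is_{k-2}\le 2s_{k-1}\tr H/f .
\]
Hence $S_{k-1}(\lambda|i)\ge f^k/(2k\tr H)$, and \eqref{lower} follows from \eqref{adiag}.
\end{proof}

To compute Euler expressions we use anticommuting variables. The calculus is that of the spinor derivatives in three-dimensional supersymmetry, but no knowledge of this is needed. Let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_m,\bar\xi_1,\dots,\bar\xi_m$. Its even elements are central. Put $\hat r=r_{ij}\xi_i\bar\xi_j$, and let $\langle\omega\rangle$ be the coefficient of $\xi_1\bar\xi_1\cdots\xi_m\bar\xi_m$ in $\omega\exp\hat I$. Then
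\begin{equation}\label{wick}
\langle\xi_{i_1}\bar\xi_{j_1}\cdots\xi_{i_l}\bar\xi_{j_l}\rangle=\det[\delta_{i_sj_t}]_{s,t},\qquad\langle\hat r^{\,l}\rangle=l!\,F_l(r).
\end{equation}
For skew $A$ we put
\[
A_+=A_{ij}\xi_i\xi_j,\quad A_0=\hat A,\quad A_-=A_{ij}\bar\xi_i\bar\xi_j,\quad q(A)=A_0^2-A_+A_- .
\]
We claim that
\begin{equation}\label{Lk}
\F_k(H+A)=\langle L_k\rangle,\qquad L_k=\sum_{0\le 2j\le k}\frac{\sigma^{k-2j}\,q(A)^j}{(k-2j)!\,(2j)!},\quad\sigma=\hat H .
\end{equation}
Since $F_k(H+tA)$ is even in $t$, it suffices to show that $\langle\sigma^lq^j\rangle=(2j+1)\langle\sigma^lA_0^{2j}\rangle$.

Consider a complex substitution $\xi_i\to c_1\xi_i+c_2\bar\xi_i$, $\bar\xi_i\to c_3\xi_i+c_4\bar\xi_i$ of determinant one. It preserves $\sigma$ and $\langle\cdot\rangle$, and sends $A_0$ to
\[
c_1c_3A_++(c_1c_4+c_2c_3)A_0+c_2c_4A_- .
\]
Let $y=\big(A_0,\frac12(A_+-A_-),\frac{\sqrt{-1}}2(A_++A_-)\big)$, so that $y\cdot y=q$. For each unit vector $\nu\in\R^3$, the element $\nu\cdot y$ is such an image of $A_0$. Hence $\langle\sigma^l(\nu\cdot y)^{2j}\rangle=\langle\sigma^lA_0^{2j}\rangle$. The mean of $(\nu\cdot y)^{2j}$ over the sphere is $(y\cdot y)^j/(2j+1)$, and \eqref{Lk} follows.

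Suppose now that $[X_i,X_j]=2J^\alpha_{ij}Z_\alpha$, with constant, linearly independent skew matrices $J^\alpha$, which need not commute. Suppose also that the $Z_\alpha$ commute with the $X_i$. Being constant combinations of commutators, the $Z_\alpha$ then commute with one another, and they inherit (i). The skew part of $X^2u$ is $z_\alpha J^\alpha$, where $z_\alpha=Z_\alpha u$, and we write
\[
q(z_\alpha J^\alpha)=q^{\alpha\beta}z_\alpha z_\beta,\qquad q^{\alpha\beta}=q^{\beta\alpha}.
\]
The Euler expression of a function $P(H,z)$ is
\begin{equation}\label{euler}
\mathcal E[u]=X_iX_j(P^{ij})-Z_\alpha(P^\alpha).
\end{equation}
Here $P^{ij}=P^{ji}$ and $P^\alpha$ are the derivatives with respect to $H$ and $z$, evaluated at $(X_s^2u,Zu)$. For smooth $u$ we put
\[
w_\alpha=Xz_\alpha\in\R^m,\qquad\psi_\alpha=\xi_iX_iz_\alpha,\qquad\bar\psi_\alpha=\bar\xi_iX_iz_\alpha .
\]

\begin{lem}\label{EL}
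Let $P(H,z)=\langle L(\hat H,z)\rangle$, where $L(\sigma,z)$ is a polynomial in $\sigma$ whose coefficients are smooth functions of $z$ with even values in $\Lambda$. Let subscripts on $L$ denote derivatives, and put $R^{\alpha\beta}=q^{\alpha\beta}L_{\sigma\sigma}-L_{\alpha\beta}$. Then
\begin{equation}\label{E}
\mathcal E[u]=\big\langle R^{\alpha\beta}Z_\alpha Z_\beta u-R^{\alpha\beta}_\sigma\,\psi_\alpha\bar\psi_\beta+L_{\sigma\sigma\sigma}N+L_{\sigma\sigma\alpha}M_\alpha\big\rangle,
\end{equation}
where
\begin{align*}
N&=\tfrac12(J_-^\alpha J_+^\beta-J_+^\alpha J_-^\beta)\psi_\alpha\bar\psi_\beta+J_+^\alpha J_0^\beta\bar\psi_\alpha\bar\psi_\beta+J_0^\alpha J_-^\beta\psi_\alpha\psi_\beta,\\
M_\alpha&=J_+^\beta\bar\psi_\beta\bar\psi_\alpha+J_0^\beta(\psi_\alpha\bar\psi_\beta-\psi_\beta\bar\psi_\alpha)-J_-^\beta\psi_\alpha\psi_\beta .
\end{align*}
Furthermore,
\begin{equation}\label{N}
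\langle N\rangle=-6\,w_\alpha\cdot[J^\alpha,J^\beta]\,w_\beta .
\end{equation}
\end{lem}

\begin{proof}
Put $d_1=\xi_iX_i$, $d_2=\bar\xi_iX_i$ and $D=\frac12\xi_i\bar\xi_j(X_iX_j+X_jX_i)$. Then $\sigma=Du$ and $\mathcal E[u]=\langle D(L_\sigma)-Z_\alpha(L_\alpha)\rangle$. The commutation relations read
\[
d_1^2=J_+^\alpha Z_\alpha,\quad d_2^2=J_-^\alpha Z_\alpha,\quad d_1d_2=D+J_0^\alpha Z_\alpha,\quad d_2d_1=-D+J_0^\alpha Z_\alpha .
\]
It follows that
\begin{gather*}
d_1\sigma=J_+^\alpha\bar\psi_\alpha-J_0^\alpha\psi_\alpha,\qquad d_2\sigma=J_0^\alpha\bar\psi_\alpha-J_-^\alpha\psi_\alpha,\\
D\sigma=q^{\alpha\beta}Z_\alpha Z_\beta u,\qquad Dz_\alpha=Z_\alpha\sigma .
\end{gather*}
By the chain rule,
\begin{align*}
D(L_\sigma)={}&L_{\sigma\sigma}D\sigma+L_{\sigma\alpha}Dz_\alpha+L_{\sigma\sigma\sigma}\,d_1\sigma\,d_2\sigma\\
&+L_{\sigma\sigma\alpha}(d_1\sigma\,\bar\psi_\alpha+\psi_\alpha\,d_2\sigma)+L_{\sigma\alpha\beta}\,\psi_\alpha\bar\psi_\beta,\\
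Z_\alpha(L_\alpha)={}&L_{\sigma\alpha}Z_\alpha\sigma+L_{\alpha\beta}Z_\alpha Z_\beta u .
\end{align*}
Multiplying out, we find
\[
d_1\sigma\,d_2\sigma=N-q^{\alpha\beta}\psi_\alpha\bar\psi_\beta,\qquad d_1\sigma\,\bar\psi_\alpha+\psi_\alpha\,d_2\sigma=M_\alpha .
\]
This gives \eqref{E}. By \eqref{wick}, $\langle\xi_{i_1}\xi_{i_2}\xi_{i_3}\bar\xi_{j_1}\bar\xi_{j_2}\bar\xi_{j_3}\rangle=-\det[\delta_{i_sj_t}]$. On expanding this determinant, each of the three terms of $N$ contributes $-2w_\alpha\cdot[J^\alpha,J^\beta]w_\beta$ to $\langle N\rangle$.
\end{proof}

We write $\Lop h=\Lop_uh=\F_k^{ij}(X^2u)X_iX_jh$ for the linearized operator.

\begin{lem}\label{div}
Assume {\rm(i)} and {\rm(iii)$_k$}. For $u,h\in C^2(\Omega)$ and $\zeta\in C_0^2(\Omega)$,
\begin{equation}\label{ibp}
\int_\Omega\zeta\,\Lop h=-\int_\Omega\big\{2a(X\zeta,Xh)+h\,\Lop\zeta\big\}.
\end{equation}
\end{lem}

\begin{proof}
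The identity says that $\int\Lop(\zeta h)=0$. By approximation, it is enough to show that the Euler expression of $\F_k$ vanishes on smooth functions.

For $k=2$ we have $\F_2^{ij}=(\tr r)\delta_{ij}+r_{ij}-2r_{ji}$. As in \cite{GM1,T}, this gives
\begin{equation}\label{k2}
X_i\F_2^{ij}(X^2u)=\sum_{i=1}^m[X_i,[X_i,X_j]]u,
\end{equation}
which vanishes by (iii)$_2$.

For $k\ge3$ we may take the $J^\alpha$ linearly independent, and we apply Lemma \ref{EL} to $L_k$. If $k=3$, then $L_3=\sigma^3/6+\sigma q/2$, so $R^{\alpha\beta}=0$ and $L_{\sigma\sigma\alpha}=0$. Hence $\mathcal E[u]=\langle N\rangle=0$ by \eqref{N}. If there is a single matrix $J$, then $R^{11}=0$ by \eqref{Lk}. Also $N=M_1=0$, because $\psi_1^2=\bar\psi_1^2=0$.
\end{proof}

\section{Gradient estimates}

In this section we assume (i), (ii) and (iii)$_k$. When $k\ge3$ we assume in addition that $X$ is a basis of the first layer of a Carnot group. This restriction is removed at the end of Section 4. On a Carnot group, $Q$ denotes the homogeneous dimension, $d$ the Carnot--Carath\'eodory metric, and $B_\rho$ a metric ball.

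We use three known facts. First, by \cite[(3.2), (3.17)]{T}, which rest on \cite{TW3}, there is an exponent $s>k$ such that $k$-convex functions satisfy
\begin{equation}\label{Ls}
\sup_{\Omega'}u\le C\|u\|_1,\qquad\|u\|_{L^s(\Omega')}\le C\|u\|_1\qquad(\Omega'\subset\subset\Omega).
\end{equation}
(The range of exponents given there contains all $s\le k$ in its interior.) Second, on a Carnot group there are constants $C,C_0$ such that the weak Harnack inequality \cite{CDG,TW3}
\begin{equation}\label{wh}
\rho^{-Q}\int_{B_{2\rho}}v\le C\inf_{B_{2\rho}}v
\end{equation}
holds whenever $v\ge0$ and $\Delta_Xv\le0$ in the concentric ball $B_{C_0\rho}$. Third, on a Carnot group with $Q\ge3$, Folland's fundamental solution \cite{Fo} gives
\begin{equation}\label{rep}
|w(x)|\le C\int|Xw(y)|\,d(x,y)^{1-Q}\,dy\qquad(w\in C_0^1).
\end{equation}
We fix
\[
p=2k-1,\qquad 0<\epsilon\le\tfrac12\quad\text{with}\quad k+(4k-1)\epsilon\le s .
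\]

We prove \eqref{bound} by induction on $k$. Thus we may assume it with $l$ in place of $k$, for $2\le l<k$. The first step is a trace inequality of the type due to Adams \cite{Ad}.

\begin{lem}\label{trace}
Let $u\le-1$ be $k$-convex in $\Omega$, let $0\le l\le k-1$, and let $\Omega'\subset\subset\Omega$. Then
\begin{equation}\label{tr}
\int_\Omega|w|^p\,|u|^{-l}\F_l[u]\le C\int_\Omega\big(|Xw|^p+|w|^p\big)\qquad\text{for all }w\in C_0^1(\Omega'),
\end{equation}
with $C$ independent of $u$ and $w$.
\end{lem}

\begin{proof}
The case $l=0$ is trivial. Put $v=-u$. For $l=1$, integration by parts gives
\begin{align*}
\int|w|^p\,\frac{\Delta_Xu}{v}&\le\int\Big\{p|w|^{p-1}|Xw|\frac{|Xu|}{v}-|w|^p\frac{|Xu|^2}{v^2}\Big\}\\
&\le\frac{p^2}4\int|w|^{p-2}|Xw|^2,
\end{align*}
which suffices.

If $l\ge2$, then $k\ge3$ and we are on a Carnot group. Let $d\nu=v^{-l}\F_l[u]\,dx$. We apply the inductive hypothesis on $B_1\subset B_2$, after a translation and a dilation, and then use \eqref{wh}. For balls centred in $\Omega'$, of radius at most some fixed $\rho_0$, we obtain
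\[
\int_{B_\rho}\F_l[u]\le C\rho^{Q-2l}\Big(\rho^{-Q}\int_{B_{2\rho}}v\Big)^l\le C\rho^{Q-2l}\big(\inf_{B_\rho}v\big)^l .
\]
Thus $\nu(B_\rho)\le C\rho^{Q-2l}$.

By a partition of unity, we may suppose that $\supp w$ lies in a ball $B$ of radius $\rho_0/2$. Put $\gamma=p-\frac12$, so that $2l<\gamma<p$. Since $\gamma<p$, H\"older's inequality and \eqref{rep} give
\[
|w(x)|^p\le C\int|Xw(y)|^p\,d(x,y)^{\gamma-Q}\,dy\qquad(x\in B).
\]
Since $\gamma>2l$, summation over dyadic shells gives
\[
\int_Bd(x,y)^{\gamma-Q}\,d\nu(x)\le C\qquad(y\in\supp w).
\]
Now \eqref{tr} follows from Fubini's theorem.
\end{proof}

\begin{thm}\label{grad}
Let $u\le-1$ be $k$-convex in $\Omega$, with $\|u\|_1\le M$. Then, for $\Omega'\subset\subset\Omega$,
\begin{equation}\label{gr}
\int_{\Omega'}\Big\{\F_k[u]+|u|^{-k-\epsilon}|Xu|^{2k}+|u|^{k+\epsilon-p}|Xu|^p\Big\}\le C,
\end{equation}
where $C$ depends only on $X,k,\epsilon,M,\Omega',\Omega$.
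\end{thm}

\begin{proof}
Put $v=-u$. Take $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $\Omega'$. We compare the four finite quantities
\begin{align*}
I_1&=\int\eta^{8k}\big\{\F_k+v^{-1-\epsilon}a(Xu,Xu)\big\},\\
I_2&=\int\eta^{8k}\,v^{-k-\epsilon}|Xu|^{2k},\\
I_3&=\int\eta^{8k-4}\,v^{k+\epsilon-p}|Xu|^p,\\
I_4&=\int\eta^{8k-4}\big\{v^{1+\epsilon}\F_{k-1}+v^{2+\epsilon}\F_{k-2}\big\}.
\end{align*}

First let $h=-v-v^{1-\epsilon}/(1-\epsilon)$. Then $|h|\le3v$ and $Xh=(1+v^{-\epsilon})Xu$. Since $\Lop u=k\F_k$, we have
\[
\Lop h=k(1+v^{-\epsilon})\F_k+\epsilon\,v^{-1-\epsilon}a(Xu,Xu).
\]
By \eqref{ibp} with $\zeta=\eta^{8k}$, and by \eqref{upper},
\begin{align*}
\epsilon I_1&\le C\int\Big\{\eta^{8k-1}\sqrt{\F_{k-1}\,a(Xu,Xu)}+\eta^{8k-2}v\big(\F_{k-1}+\sqrt{\F_k\F_{k-2}}\big)\Big\}\\
&\le C\big(\sqrt{I_1I_4}+I_4\big).
\end{align*}
Hence
\begin{equation}\label{s1}
I_1\le CI_4 .
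\end{equation}

Next let $g=|Xu|^2/v$, and let $f$ be as in Lemma \ref{alg}, with $H=X_s^2u$. We have
\[
X_i(|Xu|^{2k-2}X_iu)\ge|Xu|^{2k-2}(\Delta_Xu-2kf).
\]
Multiply by $\eta^{8k}v^{1-k-\epsilon}$ and integrate by parts. Since
\[
X(v^{1-k-\epsilon})=(k-1+\epsilon)v^{-k-\epsilon}Xu,\qquad k-1+\epsilon\ge1,
\]
we obtain
\begin{equation}\label{cacc}
\int\eta^{8k}v^{-\epsilon}g^{k-1}(\Delta_Xu+g)\le2k\int\eta^{8k}v^{-\epsilon}g^{k-1}f+CI_3 .
\end{equation}
The contribution of the set where $4kf\le\Delta_Xu+g$ can be absorbed on the left. At all other points, $g<4kf$ and $\Delta_Xu<4kf$. There \eqref{lower} gives $a\ge f^{k-1}I/(8k^2)$, and so
\[
g^{k-1}f\le Cgf^{k-1}\le Cv^{-1}a(Xu,Xu).
\]
The left side of \eqref{cacc} is at least $I_2$. Therefore
\begin{equation}\label{s2}
I_2\le C(I_1+I_3).
\end{equation}

Now apply Lemma \ref{trace} with $w=\eta^4v^{(k+\epsilon)/p}$ and $l=k-1,\,k-2$. As $4p=8k-4$, this gives, with \eqref{Ls},
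\begin{equation}\label{s3}
I_4\le C\Big(I_3+\int_{\supp\eta}v^{k+\epsilon}\Big)\le C(I_3+1).
\end{equation}
Finally, by H\"older's inequality and \eqref{Ls},
\begin{equation}\label{s4}
I_3\le I_2^{1-1/(2k)}\Big(\int_{\supp\eta}v^{k+(4k-1)\epsilon}\Big)^{1/(2k)}\le CI_2^{1-1/(2k)}.
\end{equation}
Together, \eqref{s1} and \eqref{s2}--\eqref{s4} give $I_2\le C\big(1+I_2^{1-1/(2k)}\big)$. So $I_2$ is bounded, and hence so are $I_3$, $I_4$ and $I_1$.
\end{proof}

Given any $k$-convex $u\in L^1(\Omega)$, not identically zero, we divide it by $\|u\|_1$. By \eqref{Ls}, subtracting a fixed constant then makes it at most $-1$ on an intermediate domain. Theorem \ref{grad} now yields \eqref{bound}, which completes the induction.

\section{Weak continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Weak continuity follows from \eqref{bound} and \eqref{holder}, by uniform approximation of continuous test functions. We first prove \eqref{holder} in the setting of Section 3.

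By homogeneity we may assume that $\|u\|_1+\|v\|_1=1$, and that $\delta:=\|u-v\|_1\in(0,1]$. After subtracting a common constant and shrinking $\Omega$, we may assume that $u,v\le-1$, with $L^1$ norms bounded by a fixed constant. Put
\[
h=u-v,\qquad V=|u|+|v|,\qquad y=h/V,\qquad u_t=tu+(1-t)v .
\]
Let $\bar\F_l$, $\bar a$, $\bar\Lop$ be the averages over $t\in[0,1]$ of the corresponding quantities for the $k$-convex functions $u_t$. Then
\[
\bar\Lop h=\F_k[u]-\F_k[v].
\]
Both \eqref{upper} and \eqref{ibp} hold for the averages. Fix $\Omega'\subset\subset\Omega''\subset\subset\Omega$. By \eqref{bound}, $\int_{\Omega''}\bar\F_k\le C$.

For $l\le k-1$ let $d\nu_l=V^{-l}\bar\F_l\,dx$. Since $|u_t|\le V$, the trace inequality \eqref{tr} holds for $\nu_l$. Let $\chi\in C_0^\infty(\Omega)$ equal one on $\Omega''$. We take $w=\chi|u|^{(k+\epsilon)/p}$ and $w=\chi|v|^{(k+\epsilon)/p}$, and use \eqref{gr} and \eqref{Ls}, to find
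\begin{equation}\label{V}
\int_{\Omega''}V^{k+\epsilon}\,d\nu_l\le C .
\end{equation}
Next, $|y|\le\min\{1,|h|\}$, and
\[
|Xy|\le2\big(|Xu|/|u|+|Xv|/|v|\big).
\]
So $Xy$ is bounded in $L^{2k}(\supp\chi)$, by \eqref{gr}. Taking $w=\chi y^2$ and using H\"older's inequality, we get
\begin{equation}\label{y}
\int_{\Omega''}|y|^{2p}\,d\nu_l\le C\int_{\supp\chi}|y|^p(1+|Xy|^p)\le C\delta^{1/(2k)} .
\end{equation}
Put $\kappa=\epsilon/2$, $b=(k+\epsilon)/\kappa$ and $\tau=\delta^{1/(2kb)}$. Then $b\ge2p$, so \eqref{V}, \eqref{y} and H\"older's inequality give
\[
\int_{\Omega''}|y|\,V^{k+\kappa}\,d\nu_l\le C\tau .
\]
Taking $l=k-1$ and $l=k-2$, we conclude that
\begin{equation}\label{small}
\int_{\Omega''}\big\{(|h|+|h|^{1+\kappa})\bar\F_{k-1}+h^2\bar\F_{k-2}\big\}\le C\tau .
\end{equation}
In view of \eqref{upper}, it follows that
\begin{equation}\label{zero}
\int|h|\,|\bar\Lop\zeta|\le C\|\zeta\|_{C^2}\,\tau^{1/2}\qquad\text{for all }\zeta\in C_0^2(\Omega'').
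\end{equation}

For the gradient term in \eqref{ibp} we use a test function of the kind introduced by Boccardo and Gallou\"et \cite{BG}. Define $\Psi$ by
\[
\Psi(0)=\Psi'(0)=0,\qquad\Psi''(t)=\kappa\tau^\kappa(\tau+|t|)^{-1-\kappa}.
\]
Then $|\Psi'|\le1$ and $|\Psi(t)|\le|t|$. By \eqref{V} and \eqref{small},
\begin{equation}\label{psi}
\int_{\Omega''}\frac{\bar\F_{k-1}}{\Psi''(h)}\le C\int_{\Omega''}\big(\tau+\tau^{-\kappa}|h|^{1+\kappa}\big)\bar\F_{k-1}\le C\tau^{1/2}.
\end{equation}
Let $\eta\in C_0^\infty(\Omega'')$ equal one on $\Omega'$, and set
\[
E=\int\eta^2\,\Psi''(h)\,\bar a(Xh,Xh).
\]
Applying \eqref{ibp} to $\eta^2$ and $\Psi(h)$, we obtain
\[
E\le\int\Big\{\eta^2\big(\F_k[u]+\F_k[v]\big)+4|\eta|\,|\bar a(X\eta,Xh)|+|h|\,|\bar\Lop(\eta^2)|\Big\}.
\]
By \eqref{bound}, \eqref{upper}, \eqref{zero} and \eqref{psi}, the right side is at most $C(1+E^{1/2})$. Hence $E\le C$. For $\zeta\in C_0^2(\Omega')$, another application of \eqref{ibp} now gives
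\[
\Big|\int\zeta\,\bar\Lop h\Big|\le C\|\zeta\|_{C^2}\big(E^{1/2}\tau^{1/4}+\tau^{1/2}\big)\le C\|\zeta\|_{C^2}\,\tau^{1/4}.
\]
This is \eqref{holder}, with $\theta=1/(8kb)$.

It remains to treat a general system satisfying (ii) and (iii)$_k$, for $k\ge3$. Take the $J^\alpha$ linearly independent. Let $G$ be the Carnot group whose Lie algebra has basis $\tilde X_i,\tilde Z_\alpha$, with the $\tilde Z_\alpha$ central and $[\tilde X_i,\tilde X_j]=2J^\alpha_{ij}\tilde Z_\alpha$. The assignment $\tilde X_i\mapsto X_i$, $\tilde Z_\alpha\mapsto Z_\alpha$ is a homomorphism of Lie algebras, so it integrates to a local right action of $G$ on $\Omega$.

The orbit map $\pi$ of a point $x_0$ is defined near the identity, is a submersion by (ii), and satisfies $\tilde X_i(u\circ\pi)=(X_iu)\circ\pi$. Therefore $u\circ\pi$ is $k$-convex and $\F_k[u\circ\pi]=\F_k[u]\circ\pi$.

Choose a small neighbourhood $U$ of the identity, with coordinates in which $\pi$ is a projection. Then $\|u\circ\pi\|_{L^1(U)}\le C\|u\|_1$. Also there is a nonnegative $\chi\in C_0^\infty(U)$ such that the push-forward of $\chi\,dg$ is Lebesgue measure near $x_0$. For $\zeta$ supported near $x_0$ we thus have
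\[
\int_\Omega\zeta\,\F_k[u]=\int_U\chi\,(\zeta\circ\pi)\,\F_k[u\circ\pi].
\]
So \eqref{bound} and \eqref{holder} follow from the group case and a partition of unity. This argument does not use (i) on $\Omega$.
\end{proof}

\section{Necessity of the commutator condition}

Let $G$ be a Carnot group of any step, with dilations $\delta_\rho$ and exponential coordinates $(x,t,\dots)\in V_1\times V_2\times\cdots$. Choose a basis $Z_\alpha$ of $V_2$ and write $[X_i,X_j]=2J^\alpha_{ij}Z_\alpha$. The $J^\alpha$ form a basis of $\mathcal W$. We identify $r=H+z_\alpha J^\alpha$ with the pair $(H,z)$. The polynomial
\[
u_r=\tfrac12x\cdot Hx+z\cdot t
\]
satisfies $X^2u_r\equiv r$. Functions of $(x,t)$ alone are functions on the quotient of $G$ whose Lie algebra is $\mathfrak g/(V_3\oplus\cdots)$. Lemma \ref{EL} therefore applies to them.

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{main}, (c) implies (b), and clearly (b) implies (a). Assume (a).

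\medskip\noindent\emph{Step 1: $P$ is a null Lagrangian.}
Let $H\in\Gamma_k$, and let $\varphi\in C_0^\infty(G)$ be such that $u_r+\varphi$ is $k$-convex. For small $\rho$, we can place at least $c\rho^{-Q}$ left translates of $\rho^2\varphi\circ\delta_{1/\rho}$ in the unit ball, with disjoint supports. Adding them to $u_r$ gives $k$-convex functions which converge uniformly to $u_r$. Each translate changes the integral of $P$ by $\rho^Q$ times the integral below. Hence (a) implies
\begin{equation}\label{null}
\int_G\big\{P(r+X^2\varphi)-P(r)\big\}=0 .
\end{equation}

Let $P_\epsilon$ be a mollification of $P$ in $(H,z)$, at scale $\epsilon$. It is smooth on the convex open set
\[
U_\epsilon=\{(H,z):H-\epsilon I\in\operatorname{int}\Gamma_k\}.
\]
It satisfies \eqref{null} whenever $r+X^2\varphi$ takes its values in $U_\epsilon$.

Suppose that $u$ is smooth and $r=X^2u(0)\in U_\epsilon$. Up to an affine function of $x$, the difference $u-u_r$ vanishes at the origin to homogeneous order three. Cutting it off at a small scale gives a function $\varphi$ with $X^2\varphi$ uniformly small and $X^2u=r+X^2\varphi$ near the origin. Varying $\varphi$ in \eqref{null}, we see that the Euler expression \eqref{euler} of $P_\epsilon$ vanishes at the origin for every such $u$.

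\medskip\noindent\emph{Step 2: $P$ is a polynomial.}
Taking $u=u_r+(e\cdot x)^4$ shows that $P_\epsilon(\cdot,z)$ is affine in every direction $e\otimes e$. These directions span the symmetric matrices, so $P_\epsilon(\cdot,z)$ is a polynomial. Taking $u=z\cdot t+w(x)$ shows that this polynomial is a null Lagrangian for the Euclidean Hessian. By a theorem of Ball, Currie and Olver \cite{BCO}, every such null Lagrangian belongs to the space $\mathcal M$ spanned by the constants and the minors of $H$.

The combinations of minors of order $l$ are exactly the functions $\langle\hat H^l\gamma\rangle$ with $\gamma\in\Lambda$ even. Fix a basis $\langle\hat H^{l_\nu}\gamma_\nu\rangle$ of $\mathcal M$ which includes $F_k=\langle\hat H^k/k!\rangle$. Then $P_\epsilon=\langle L\rangle$, where
\begin{equation}\label{basis}
L=\sum_\nu c_\nu(z)\,\sigma^{l_\nu}\gamma_\nu
\end{equation}
with smooth coefficients $c_\nu$. For $u=u_r+t_\alpha t_\beta$, all the vectors $XZ_\mu u$ vanish at the origin. Hence \eqref{E} gives $\langle R^{\alpha\beta}\rangle=0$. In other words,
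\begin{equation}\label{rec}
\partial_{z_\alpha}\partial_{z_\beta}P_\epsilon=\mathcal D^{\alpha\beta}P_\epsilon,
\end{equation}
where $\mathcal D^{\alpha\beta}$ is the linear map on $\mathcal M$ defined by
\[
\langle\hat H^{l_\nu}\gamma_\nu\rangle\mapsto l_\nu(l_\nu-1)\langle\hat H^{l_\nu-2}q^{\alpha\beta}\gamma_\nu\rangle .
\]
This map lowers the degree by two. By iterating \eqref{rec}, we see that $P_\epsilon$ is a polynomial in $(H,z)$ of degree at most $m+1$.

Letting $\epsilon\to0$, we conclude that $P$ is a polynomial, has a representation \eqref{basis}, and satisfies \eqref{rec}. Its Euler expression is a polynomial in the jet of $u$ and vanishes on an open set of jets, so it vanishes identically. In particular, \eqref{null} now holds for all $r$ and all $\varphi\in C_0^\infty(G)$.

\medskip\noindent\emph{Step 3: $P$ is even in $z$ and unique.}
Write $P=P_e+P_o$, with $P_e$ even and $P_o$ odd in $z$. By \eqref{rec}, $P_e$ is determined by $P(\cdot,0)=F_k$, and it is homogeneous of degree $k$. Since $P\ge0$, we have $|P_o|\le P_e$ on $\Gamma_k+\mathcal W$. By scaling, $P_o$ is also homogeneous of degree $k$. So $P^\alpha(\cdot,0)$ is a combination of minors of order $k-1$.

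If $H$ is an orthogonal projection of rank $k-1$, then $P(H,0)=0$ is a minimum in $z$, so $P^\alpha(H,0)=0$. For any orthonormal basis $e_i$, the value of $P^\alpha(\cdot,0)$ at $\sum\lambda_ie_i\otimes e_i$ is multi-affine and homogeneous of degree $k-1$ in $\lambda$. Its coefficients are values at such projections. Hence $P^\alpha(\cdot,0)=0$, and then $P_o=0$ by \eqref{rec}.

We have shown that at most one function $P$ satisfies (a). In view of Theorem \ref{main}, it remains only to prove (iii)$_k$. Note also that $L=\sigma^k/k!+O(|z|^2)$ in \eqref{basis}.

\medskip\noindent\emph{Step 4: the third layer.}
Take $r=\operatorname{diag}\lambda$ and $z=0$, and write $\varphi_{ij}$ for the entries of $X_s^2\varphi$. The part of \eqref{null} which is quadratic in $\varphi$ reads
\[
\int\Big\{\sum_{i<j}S_{k-2}(\lambda|i,j)(\varphi_{ii}\varphi_{jj}-\varphi_{ij}^2)+\mathcal Q(Z\varphi)\Big\}=0,
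\]
for some quadratic form $\mathcal Q$. For each fixed pair $i<j$, the first equality \eqref{k2}, applied to the two fields $X_i,X_j$, gives (with no summation)
\begin{align*}
&\int\Big\{\varphi_{ii}\varphi_{jj}-\varphi_{ij}^2+\tfrac34([X_i,X_j]\varphi)^2\Big\}\\
&\qquad=-\frac12\int\Big\{X_j\varphi\,[X_i,[X_i,X_j]]\varphi+X_i\varphi\,[X_j,[X_j,X_i]]\varphi\Big\}.
\end{align*}
Hence, for another quadratic form $\mathcal Q'$,
\[
\int\sum_jX_j\varphi\,Y_j\varphi=\int\mathcal Q'(Z\varphi),\qquad Y_j=\sum_{i\ne j}S_{k-2}(\lambda|i,j)\,[X_i,[X_i,X_j]]\in V_3 .
\]
Testing with $\varphi=\chi\cos(\omega\phi)$, for arbitrary $\chi\in C_0^\infty$ and smooth $\phi$, and letting $\omega\to\infty$, we obtain
\[
\sum_j\vartheta(X_j)\vartheta(Y_j)=\mathcal Q'(\vartheta(Z))\qquad\text{for all }\vartheta\in\mathfrak g^* .
\]
We can prescribe $\vartheta$ independently on $V_1$, $V_2$ and $V_3$, so every $Y_j$ is zero. For $k=2$ this is (iii)$_2$.

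Let $k\ge3$ and fix $j$. Comparing coefficients in $\lambda$, we have
\[
\sum_{i\notin K,\ i\ne j}[X_i,[X_i,X_j]]=0
\]
for every set $K$ of $k-2$ indices different from $j$. Since $1\le k-2\le m-2$, we can exchange an index in $K$ for one outside it. This shows that the terms with $i\ne j$ are all equal, and hence all zero. The same holds after any orthogonal change of the basis $X$. So $[Y,[Y,Y']]=0$ for all $Y,Y'\in V_1$. The trilinear map $[Y,[Y',Y'']]$ on $V_1$ is then alternating, and it vanishes by the Jacobi identity. Thus $V_3=0$.

\medskip\noindent\emph{Step 5: the second layer.}
Let $k\ge3$. For arbitrary vectors $w_\alpha\in\R^m$ and arbitrary symmetric $H$, we evaluate \eqref{E} at the origin for
\[
u=\tfrac12x\cdot Hx+t_\alpha\,(w_\alpha\cdot x).
\]
At the origin $X^2u=H$ and $XZ_\alpha u=w_\alpha$. The first term of \eqref{E} vanishes. So does the last, because $L_{\sigma\sigma\alpha}=0$ at $z=0$. For the second term, note that $R^{\alpha\beta}$ is symmetric in $\alpha,\beta$, and that
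\[
\psi_\alpha\bar\psi_\beta+\psi_\beta\bar\psi_\alpha=\hat B,\qquad B=w_\alpha\otimes w_\beta+w_\beta\otimes w_\alpha .
\]
So the second term is a sum of derivatives of the functions $\langle R^{\alpha\beta}\rangle\equiv0$ in symmetric directions, and it vanishes too. What remains is
\begin{equation}\label{obs}
\langle\hat H^{k-3}N\rangle=0 .
\end{equation}
For $H=I$, the left side is $(k-3)!\binom{m-3}{k-3}\langle N\rangle$. By \eqref{N}, the $J^\alpha$ commute. This proves (iii)$_3$.

If $k\ge4$, we differentiate \eqref{obs} at $H=I$ in the direction $e_1\otimes e_1$. The result is a positive multiple of $\langle\xi_1\bar\xi_1N\rangle$. This is $\langle N\rangle$ computed in the remaining $m-1$ pairs of variables. By \eqref{N} and orthogonal invariance, the compressions of any $A,B\in\mathcal W$ to any hyperplane $e^\perp$, $|e|=1$, commute. Since $[A,B]=0$, the commutator of these compressions is
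\[
Ae\otimes Be-Be\otimes Ae .
\]
Hence $Ae$ and $Be$ are parallel for every $e$.

Suppose that $A\ne0$, and write $Be=c(e)Ae$ wherever $Ae\ne0$. If $Ae$ and $Ae'$ are independent, then $c(e)=c(e+e')=c(e')$. A nonzero skew matrix has rank at least two, so $c$ is constant, and $B=cA$. Therefore $\dim V_2=\dim\mathcal W\le1$, which is (iii)$_k$.
\end{proof}

\section{General $k$-convex functions}

Following \cite{T}, let $\phi^k(\Omega)$ be the class of functions which, on each $\Omega'\subset\subset\Omega$, are $L^1_{loc}$ limits of $k$-convex functions $u_j\in C^2(\Omega')$. Under the hypotheses of Theorem \ref{main}, the estimates \eqref{bound} and \eqref{holder} show that $\F_k[u_j]\,dx$ converges weakly, and that the limit does not depend on the sequence. Both estimates pass to the limit, and we obtain the following.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $\F_k$ has a unique extension to a mapping $u\mapsto\mu_k[u]$ from $\phi^k(\Omega)$ to the nonnegative Radon measures which is local and weakly continuous under $L^1_{loc}$ convergence. The extension satisfies \eqref{bound} and \eqref{holder}.
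\end{cor}

Finally, we show that when (iii)$_k$ fails on a Carnot group, no other invariant construction can take the place of $\mu_k$. We use the notation of Section 5 and put $u_{g,\rho}=\rho^{-2}u(g\,\delta_\rho(\cdot))$.

\begin{cor}\label{axioms}
Let $G$ be a Carnot group and $2\le k\le m$. Suppose that a nonnegative Radon measure $\mu[u]$ is assigned to each smooth $k$-convex function $u$ on $G$, in such a way that
\begin{itemize}
\item $\mu$ is weakly continuous under local uniform convergence;
\item $\mu[u]$ is unchanged when an affine function of $x$ is added to $u$;
\item $\mu[u_{g,\rho}](E)=\rho^{-Q}\mu[u](g\,\delta_\rho E)$ for $g\in G$, $\rho>0$ and Borel sets $E$;
\item $\mu[\frac12x\cdot Hx]=F_k(H)\,dg$ for $H\in\Gamma_k$.
\end{itemize}
Then {\rm(iii)$_k$} holds and $\mu[u]=\F_k[u]\,dg$.
\end{cor}

\begin{proof}
Left translates of $u_r$ differ from $u_r$ by affine functions of $x$. So $\mu[u_r]$ is left-invariant, that is, $\mu[u_r]=P(r)\,dg$. The function $P$ is continuous and nonnegative on $\Gamma_k+\mathcal W$, and it equals $F_k$ on $\Gamma_k$.

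Let $u$ be smooth and $k$-convex, and let $g_j\to g$, $\rho_j\to0$. After subtraction of affine functions of $x$, the functions $u_{g_j,\rho_j}$ converge locally uniformly to $u_r$, where $r=X^2u(g)$. Hence, for $\chi\in C_0^0(G)$ with $\int\chi=1$,
\[
\rho^{-Q}\int\chi\big(\delta_{1/\rho}(g^{-1}g')\big)\,d\mu[u](g')=\int\chi\,d\mu[u_{g,\rho}]\longrightarrow P(X^2u(g))
\]
as $\rho\to0$, locally uniformly in $g$. The left side is a mollification of $\mu[u]$, so $\mu[u]=P(X^2u)\,dg$. The result now follows from Theorem \ref{sharp}.
\end{proof}

\end{document}
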